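\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[letterpaper]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ch}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The Koszul blocks of Category $\calo$]{The Koszul blocks of Category $\calo$ over triangular generalized Weyl algebras}
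\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S37, 16D90, 16G20}
\keywords{Triangular generalized Weyl algebra, Category $\calo$, Koszul algebra, preprojective algebra}

\begin{abstract}
Khare and Tikaradze proved that a block of Category $\calo$ over a triangular generalized Weyl algebra is Koszul, provided that $\calo$ has finite length, the block has finitely many simple objects, and its weights are not periodic. We remove all three hypotheses and describe every block, over an arbitrary field. A block fails to be Koszul exactly when it is the module category of a preprojective algebra of type $A_n$ with $n\ge3$. These exceptions occur, but only at periodic weights, and a numerical criterion detects them. We also drop the requirement that the parameter $z_1$ be invertible. The blocks at non-periodic weights are then described by trees, and over a perfect field we determine exactly when all blocks are locally Koszul.
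\end{abstract}
\maketitle

\section{Introduction and main results}

The generalized Weyl algebras (GWAs) of Bavula \cite{Ba} include many algebras with a triangular decomposition, such as $U(\mathfrak{sl}_2)$, $U_q(\mathfrak{sl}_2)$, Smith's algebras and the noetherian down-up algebras. Khare and Tikaradze \cite{KT} studied Category $\calo$ for all of these at once. Their main theorem identifies a block having $n$ simple objects with the modules over a Koszul algebra $\mathscr{A}_n$ that depends only on $n$. It was recently applied to a quantum finite $W$-algebra by Li and Liu \cite{LL}.

That theorem assumes that $\calo$ has finite length, that the block is finite, and that its weights lie in a free $\Z$-orbit. The last assumption excludes, for example, $U(\mathfrak{sl}_2)$ in positive characteristic and $U_q(\mathfrak{sl}_2)$ at a root of unity. One would like to know whether every block over every triangular GWA is Koszul. We show that this is true on free orbits and false in general, and we list all exceptions.

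\subsection{Triangular GWAs}
Let $\F$ be a field, $H$ a commutative $\F$-algebra with an automorphism $\theta$, and $z_0,z_1\in H$. Throughout,
\[
A:=H\langle d,u\rangle/(uh=\theta(h)u,\ hd=d\theta(h),\ ud=z_0+dz_1u\ \ \forall h\in H).
\]
As in \cite{KT}, we call $A$ a \emph{triangular GWA} when $z_1\in H^\times$. We do not assume this unless it is stated.

\subsection{Category $\calo$ and the linkage graph}
A \emph{weight} is an $\F$-algebra map $\lambda:H\to\F$. Put $\lambda+n:=\lambda\circ\theta^{-n}$ for $n\in\Z$. We call $\lambda$ \emph{free} or \emph{periodic} according as its orbit $\lambda+\Z$ is infinite or finite. A free orbit is ordered like $\Z$. Category $\calo$ consists of the finitely generated $A$-modules $M=\bigoplus_\lambda M_\lambda$ with finite-dimensional weight spaces on which $u$ acts locally finitely. A \emph{block} is an indecomposable direct summand of this category.

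The element $d$ lowers weights by one and $u$ raises them by one. On $M_\lambda$ we have
\begin{equation}\label{Erel}
ud=a_\lambda+b_\lambda\,du,\qquad a_\lambda:=\lambda(z_0),\quad b_\lambda:=(\lambda+1)(z_1).
\end{equation}

\begin{defn}
For $c\in\F$ put $\phi(\lambda,c):=(\lambda-1,a_\lambda+b_\lambda c)$. Define scalars $t_k(\lambda),\beta_k(\lambda)$ for $k\ge0$ by
\[
\phi^k(\lambda,c)=(\lambda-k,\ t_k(\lambda)+\beta_k(\lambda)c).
\]
Let $\ell(\lambda)$ be the least $k\ge1$ with $t_k(\lambda)=0$. If there is none, put $\ell(\lambda)=\infty$ and call $\lambda$ \emph{terminal}. Otherwise put
\[
\pi\lambda:=\lambda-\ell(\lambda),\qquad \beta(\lambda):=\beta_{\ell(\lambda)}(\lambda),
\]
and call $\lambda$ a \emph{child} of $\pi\lambda$. The \emph{linkage graph} $\Gamma$ has the weights as vertices, and edges $\lambda\to\pi\lambda$. The component containing $\lambda$ is denoted by $[\lambda]$.
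\end{defn}

In the notation of \cite{KT}, $t_k(\lambda)=\lambda(\widetilde z_k)$. For a triangular GWA, our $[\lambda]$ is the set so denoted there.

\begin{defn}
Let $X$ be a full subgraph of $\Gamma$ in which every vertex has finitely many children. For each edge of $X$ take two arrows $D_\mu:\mu\to\pi\mu$ and $U_\mu:\pi\mu\to\mu$. Paths are composed from right to left. Let $B(X)$ be the path algebra, graded by length, modulo the relations
\begin{equation}\label{EB}
U_\mu D_\lambda=\delta_{\mu\lambda}\,\beta(\lambda)N_\lambda\quad(\pi\mu=\pi\lambda),
\qquad\text{where } N_\lambda:=\sum_{\pi\kappa=\lambda}D_\kappa U_\kappa .
\end{equation}
\end{defn}

We also need three families of algebras with arrows $D_i:i\to i-1$ and $U_i:i-1\to i$. In their relations, a term involving a missing arrow is read as zero.
\begin{itemize}
\item $\mathscr A_I$ has as vertices a nonempty interval $I\subset\Z$, possibly infinite. Its relations are $U_iD_i=D_{i+1}U_{i+1}$ for all non-minimal $i\in I$. For $|I|=n$ this is the algebra $\mathscr A_n$ of \cite{KT}.
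\item $\Pi_n$ has vertices $1,\dots,n$ and the same relations for all $i$. It is the preprojective algebra of type $A_n$.
\item $\widetilde\Pi_m(q)$, for $q\in\F^\times$, has vertices $\Z/m$ and relations $U_iD_i=q^{\delta_{i,0}}D_{i+1}U_{i+1}$.
\end{itemize}
Finally, let $E$ be a direct sum of division rings that are permuted transitively by an automorphism $\tau$. We write $E[y;\tau][s]=\bigoplus_{j,k\ge0}Ey^js^k$ for the skew polynomial ring with $ye=\tau(e)y$, with $s$ central, and with $\deg y=\deg s=1$.

\subsection{Main results}
Many blocks have no projective objects, so we specify what Koszulity means. We consider graded rings $B=\bigoplus_{n\ge0}B_n=\bigoplus_{i,j}e_iBe_j$, where $B_0$ is a direct sum of division rings with units $e_i$, and each $B_ne_i$ has finite length over $B_0$. Put $P_i:=Be_i$, and let $S_i:=B_0e_i$ be its graded simple quotient. As in \cite{BGS}, $B$ is \emph{Koszul} if each $S_i$ has a graded projective resolution whose $n$th term is generated in degree $n$. Let $\nil B$ be the category of (ungraded) $B$-modules of finite length that are killed by $B_{\ge n}$ for some $n$.

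\begin{defn}
An abelian category is \emph{Koszul} if, for some Koszul ring $B$, it is equivalent to a Serre subcategory $\calc$ of $B$-modules such that the simple objects of $\calc$ are exactly the $S_i$, and the natural maps $\Ext^n_\calc(S_i,S_j)\to\Ext^n_B(S_i,S_j)$ are all bijective. It is \emph{locally Koszul} if it is a directed union of Koszul Serre subcategories.
\end{defn}

Here $\Ext_\calc$ is Yoneda Ext. In a locally Koszul category the \emph{Yoneda algebra is generated in degree one}: every class of positive degree between simple objects is a sum of products of degree one classes between simple objects (Lemma \ref{Lnil}). Our negative results disprove this weaker property.

\begin{utheorem}\label{TA}
Let $A$ be any triangular GWA over any field. Then $\calo$ is a direct sum of blocks. Up to equivalence of abelian categories, they are as follows.
\begin{enumerate}
\item A component $[\lambda]$ of free weights is order-isomorphic to an interval $I\subset\Z$. It contributes one block: the finitely generated $\mathscr A_I$-modules $V$ with $V_i=0$ for $i\gg0$.
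\item A component of periodic weights that is a cycle with $m$ vertices contributes a block $\nil\widetilde\Pi_m(q)$, for some $q\in\F^\times$.
\item Every other component of periodic weights is a path. If it has $n+1\ge2$ vertices, it contributes one block: the finite-dimensional $\Pi_n$-modules.
\item All remaining blocks have periodic weights and are of the form $\nil E[y;\tau][s]$.
\end{enumerate}
Every block is Koszul, except those in {\rm(3)} with $n\ge3$, whose Yoneda algebras are not generated in degree one. Consequently $\calo$ has a non-Koszul block if and only if some periodic weight $\lambda$ satisfies
\begin{equation}\label{Ecrit}
3\le\#\{k\ge1: t_k(\lambda)=0\}<\infty .
\end{equation}
\end{utheorem}

Every interval $I$ and every $\Pi_n$ occurs; see Remark \ref{Rex}. The presentation and Koszulity in \cite[Theorem A]{KT} are the case of finite $I$ in (1).

\begin{cor}\label{Cor}
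All blocks of $\calo$ over a triangular GWA are Koszul in each of the following cases:
\begin{enumerate}
\item no weight has finite period $\ge4$;
\item $\F$ is algebraic over a finite field;
\item $z_1=1$, and either $\ch\F>0$ or $z_0\in\im(1-\theta)$.
\end{enumerate}
\end{cor}

Case (3) covers $U(\mathfrak{sl}_2)$ in every characteristic and $U_q(\mathfrak{sl}_2)$ at roots of unity.

It is remarked in \cite[Section 5]{KT} that the results there persist if $z_1$ does not vanish between the extreme weights of the block. When it does vanish, $\Gamma$ can branch, and new algebras appear.

\begin{utheorem}\label{TB}
Let $\F$ and $z_1$ be arbitrary. The blocks of $\calo$ with free weights correspond bijectively to the components $X$ of $\Gamma$ consisting of free weights. Each such $X$ is a tree, and it indexes the simple objects $L(\lambda)$ of its block $\calo(X)$.
\begin{enumerate}
\item For $\nu$ in the orbit of $X$, the objects of $\calo(X)$ with all weights $\le\nu$ form a Koszul category, equivalent to the finitely generated $B(X_{\le\nu})$-modules. Thus $\calo(X)$ is locally Koszul.
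\item If every vertex of $X$ has finitely many children, then $\calo(X)$ is Koszul. It is equivalent to the finitely generated $B(X)$-modules that vanish at all large weights.
\item For $\lambda,\mu\in X$ and $n\ge1$,
\[
\Ext^n_\calo(L(\lambda),L(\mu))\cong
\begin{cases}
\F&\text{if $n=1$, and $\pi\lambda=\mu$ or $\pi\mu=\lambda$;}\\
\F&\text{if $n=2$, and $\pi\lambda,\pi\mu$ are defined and equal;}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{utheorem}

At periodic weights, a non-invertible $z_1$ creates exactly one further obstruction.

\begin{utheorem}\label{TC}
Let $z_1$ be arbitrary and $\F$ perfect. The following are equivalent.
\begin{enumerate}
\item Every block of $\calo$ is locally Koszul.
\item The Yoneda algebra of $\calo$ is generated in degree one.
\item No periodic weight $\lambda$ satisfies either of the following conditions:
\begin{enumerate}
\item $\pi^3\lambda$ is defined and terminal, and $\beta(\pi\lambda)\beta(\pi^2\lambda)\ne0$;
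\item $\lambda$ lies on a cycle of $\Gamma$, and $\beta(\lambda)=0\ne\beta(\pi\lambda)$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

Perfectness is used only for cycles on which $\beta$ vanishes identically. These do not arise for triangular GWAs, and we leave them untreated over imperfect fields.

\begin{remark}
Our method has several precedents. The reduction of a module over a GWA to the points where $du$ vanishes goes back to Bavula \cite{Ba} and Drozd--Guzner--Ovsienko \cite{DGO}; see \cite{BB} for generalized weight modules. L\"u--Mazorchuk--Zhao \cite{LMZ} used the dynamics of a non-invertible twisting map to classify simple weight modules. Related versions of $\calo$ are studied in \cite{Sh,MT}. The use of truncations to discuss Koszulity of infinite blocks follows \cite{BNW}.

When $z_1=1$, the modules on a finite orbit are those of a deformed preprojective algebra of a cycle. In that case the appearance of Dynkin and affine quivers is known from Crawley-Boevey--Holland \cite{CBH} and Crawley-Boevey--Kimura \cite{CBK}. The Koszulity of $\widetilde\Pi_m(1)$ and the failure of Koszulity for $\Pi_n$, $n\ge3$, are also known; see \cite{BBK,CBK}. Our contribution is the description of all of $\calo$ for arbitrary parameters, and the exact criteria that follow from it.
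\end{remark}

\subsection*{Organization of the paper}
Section \ref{S2} contains homological preliminaries. Section \ref{S3} reduces $A$-modules to representations of \eqref{EB}, without using projective objects. Theorem \ref{TB} is proved in Section \ref{S4}. Section \ref{S5} treats periodic weights, and Theorems \ref{TA} and \ref{TC} are deduced in Section \ref{S6}.

\section{Koszul rings and the algebras $B(X)$}\label{S2}

\subsection{Koszul rings}
We use Bergman's diamond lemma \cite{Be}, and the theorem of Green and Huang \cite{GH} that the quotient of the path algebra of a finite quiver by an ideal with a homogeneous quadratic Gr\"obner basis is Koszul. The next lemma is standard in substance.

\begin{lemma}\label{Lnil}
{\rm(1)} If $B$ is a Koszul ring, then $\nil B$ is a Koszul category.

{\rm(2)} The Yoneda algebra of a locally Koszul category is generated in degree one.

{\rm(3)} The rings $E[y;\tau][s]$ are Koszul.
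\end{lemma}

\begin{proof}
(1) Let $Y\in\nil B$ and $n\ge1$. A class in $\Ext^n_B(S_i,Y)$ is represented by a map $f:K\to Y$, where $K$ is the $n$th syzygy of $S_i$, a graded submodule of a finitely generated projective $P$. Since $K$ is generated in degree $n$, the map $f$ kills $K_{\ge r}$ for large $r$. Pushing out $K/K_{\ge r}\hookrightarrow P/P_{\ge r}$ along $f$ gives an embedding $Y\hookrightarrow Y'$ in $\nil B$ that kills the class. Yoneda classes of positive degree are also killed by embeddings. The two $\delta$-functors of $Y$ agree in degree zero, so they agree in all degrees by dimension shifting.

(2) Yoneda Ext commutes with directed unions of Serre subcategories, so we may work over a Koszul ring. Let $K$ be the first syzygy of $S_i$, and $n\ge1$. Then $\Ext^n(K,S_j)$ lies in internal degree $n+1$, whereas $\Ext^n(K_{\ge2},S_j)$ vanishes in that degree. Hence
\[
\Ext^n(K/K_{\ge2},S_j)\to\Ext^n(K,S_j)=\Ext^{n+1}(S_i,S_j)
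\]
is onto. As $K/K_{\ge2}$ is semisimple of finite length, induction on $n$ applies.

(3) As a right $\Z[y,s]$-module, $B=E[y;\tau][s]$ is $E\otimes_\Z\Z[y,s]$. So the Koszul complex $0\to B\to B^2\to B\to E\to0$ of right multiplication by $y,s$ is exact. Its terms are generated in degrees $2,1,0$, and it splits into resolutions of the $S_i$.
\end{proof}

All the categories below are noetherian, so every nonzero object has a simple quotient. Such a category is indecomposable as soon as its $\Ext^1$-quiver is connected. We use this without further mention to recognize blocks.

\subsection{Basis and resolutions}

\begin{lemma}\label{Lchild}
If $\beta(\lambda)\neq0$, then $\lambda$ is the only child of $\pi\lambda$.
\end{lemma}

\begin{proof}
We have $\beta(\lambda)=b_\lambda b_{\lambda-1}\cdots b_{\lambda-\ell(\lambda)+1}$. So each point $\phi^k(\lambda,0)$ with $1\le k\le\ell(\lambda)$ has a unique preimage under $\phi$. Suppose $\pi\mu=\pi\lambda$. Traced backwards from $(\pi\lambda,0)$, the trajectories of $(\lambda,0)$ and $(\mu,0)$ agree for $\min(\ell(\lambda),\ell(\mu))$ steps. Their second coordinates therefore first return to zero at the same step. Thus $\ell(\lambda)=\ell(\mu)$, and $\lambda=\mu$.
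\end{proof}

\begin{prop}\label{Pres}
The paths of the form $D\cdots D\,U\cdots U$ are a basis of $B(X)$. Each $S_\lambda$ has the projective resolution
\begin{equation}\label{Eres}
0\to\bigoplus_{\pi\mu=\pi\lambda}P_\mu\xrightarrow{\ \partial_2\ }P_{\pi\lambda}\oplus\bigoplus_{\pi\kappa=\lambda}P_\kappa\xrightarrow{\ \partial_1\ }P_\lambda\to S_\lambda\to0,
\end{equation}
where $\partial_1(p,(p_\kappa))=pD_\lambda+\sum p_\kappa U_\kappa$, and $\partial_2(p)=(pU_\mu,(-\delta_{\mu\lambda}\beta(\lambda)pD_\kappa)_\kappa)$ for $p\in P_\mu$. The terms involving $\pi\lambda$ are omitted if no edge of $X$ leaves $\lambda$. In particular, $B(X)$ is Koszul.
\end{prop}

\begin{proof}
Order paths by length and then lexicographically, with every $U$ larger than every $D$. The leading words of \eqref{EB} are all the composable words $U_\mu D_\lambda$. They do not overlap, so the diamond lemma gives the basis. For any quiver with quadratic relations, the first syzygy of $S_\lambda$ is generated by the arrows starting at $\lambda$, subject to the relations starting at $\lambda$. This gives exactness except at the left end. Finally, right multiplication by the $U_\mu$ sends distinct basis paths to distinct basis paths, so $\partial_2$ is injective.
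\end{proof}

The relations \eqref{EB} imply
\begin{equation}\label{EN}
N_{\pi\mu}D_\mu=\beta(\mu)D_\mu N_\mu,\qquad U_\mu N_{\pi\mu}=\beta(\mu)N_\mu U_\mu .
\end{equation}
Hence $N_\lambda^{n+1}=\sum_{\pi\mu=\lambda}\beta(\mu)^nD_\mu N_\mu^nU_\mu$ for $n\ge1$. Induction along chains of children with $\beta\ne0$ now gives the following.

\begin{lemma}\label{LN}
Every $N_\lambda$ is nilpotent in $B(X)$ if $X$ lies in a free orbit and is bounded above, or if $X$ is finite and $\beta$ has a zero on each of its cycles. \qed
\end{lemma}

\section{Reduction to the linkage graph}\label{S3}

Category $\calo$ is the direct sum of the subcategories $\calo(\Omega)$ of modules with weights in a single orbit $\Omega$. Fix $\Omega$. Let $\widehat\calo(\Omega)$ be the category of weight modules on $\Omega$ with finite-dimensional weight spaces, whose weights are bounded above if $\Omega$ is free.

If $\Omega$ is finite, then $\calo(\Omega)=\widehat\calo(\Omega)$ consists of finite-dimensional modules. If $\Omega$ is free, then local finiteness of $u$ means local nilpotence. By \eqref{Erel}, $Av=\F[d]\F[u]v$ for every weight vector $v$. It follows that $\calo(\Omega)$ consists of the finitely generated objects of $\widehat\calo(\Omega)$. These are finitely generated over $\F[d]$, and hence noetherian.

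Let $\calr(\Omega)$ be the category of families of finite-dimensional spaces $(V_\lambda)_{\lambda\in\Omega}$, with maps $D_\mu,U_\mu$, such that:
\begin{itemize}
\item if $\Omega$ is free, then $V_\lambda=0$ for $\lambda\gg0$;
\item if $\Omega$ is finite, then $V_\lambda=0$ for terminal $\lambda$;
\item the relations \eqref{EB} hold, and each $N_\lambda$ is nilpotent.
\end{itemize}
The sum defining $N_\lambda$ has finitely many nonzero terms on such a family. Clearly $\calr(\Omega)=\bigoplus_X\calr(X)$, where $X$ runs over the components of $\Gamma$ in $\Omega$.

\begin{theorem}\label{Tred}
If $\Omega$ is free, then $\widehat\calo(\Omega)\simeq\calr(\Omega)$. If $\Omega$ is finite, then $\calo(\Omega)\simeq\calr(\Omega)\oplus\calo^\sharp(\Omega)$, where $\calo^\sharp(\Omega)$ consists of the modules on which $du$ is invertible.
\end{theorem}

\begin{proof}
\textbf{Step 1: from representations to modules.}
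For $V\in\calr(\Omega)$ put
\[
G(V):=\bigoplus_{\lambda\in\Omega}\ \bigoplus_{0\le k<\ell(\lambda)}V_\lambda^{(k)},
\]
where $V_\lambda^{(k)}$ is a copy of $V_\lambda$ of weight $\lambda-k$. For $v\in V_\lambda$ define
\[
dv^{(k)}=\begin{cases}v^{(k+1)},&k+1<\ell(\lambda),\\ (D_\lambda v)^{(0)},&k+1=\ell(\lambda),\end{cases}
\qquad
uv^{(k)}=\begin{cases}\big((t_k(\lambda)+\beta_k(\lambda)N_\lambda)v\big)^{(k-1)},&k>0,\\ \sum_{\pi\mu=\lambda}(U_\mu v)^{(\ell(\mu)-1)},&k=0.\end{cases}
\]
On $V_\lambda^{(k)}$, the operator $du$ acts as $t_k(\lambda)+\beta_k(\lambda)N_\lambda$, and $ud$ acts as $t_{k+1}(\lambda)+\beta_{k+1}(\lambda)N_\lambda$. For $k+1=\ell(\lambda)$, the latter statement is exactly \eqref{EB}. Thus \eqref{Erel} holds, by the definition of $\phi$. The vanishing conditions on $V$ give $G(V)\in\widehat\calo(\Omega)$. The generalized kernel of $du$ on $G(V)$ is $\bigoplus_\lambda V_\lambda^{(0)}$.

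\smallskip\noindent\textbf{Step 2: strings in a module.}
Let $M\in\widehat\calo(\Omega)$. Let $f_k$ be the operator acting on $M_\lambda$ as $t_k(\lambda)+\beta_k(\lambda)du$. The $f_k$ commute, and \eqref{Erel} gives
\begin{equation}\label{Ef}
f_0=du,\qquad f_1=ud,\qquad f_kd=df_{k+1}.
\end{equation}
Let $M=M^0\oplus M^1$ be the Fitting decomposition for $f_0$, into nilpotent and invertible parts. Let $\varepsilon$ be the projection onto $M^0$. Define $w$ to be $0$ on $M^0$ and $uf_0^{-1}$ on $M^1$. Then $dw=1-\varepsilon$. Since $f_0d=df_1$, the operator $wd$ is the projection onto the invertible part for $f_1$.

By \eqref{Ef}, the only eigenvalue of $f_j$ on $d^kM^0_\lambda$ is $t_{j+k}(\lambda)$. So for $v\in M_\lambda^0$ and $0<k<\ell(\lambda)$, we have $d^kv\in M^1$ and $wd^kv=d^{k-1}v$. Also $wv=0$. Therefore $\varepsilon w^jd^kv=\delta_{jk}v$ for all $j\ge0$ and $0\le k<\ell(\lambda)$. It follows that the sum
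\[
M^\flat:=\bigoplus_\lambda\ \bigoplus_{0\le k<\ell(\lambda)}d^kM^0_\lambda
\]
is direct, and that each summand is isomorphic to $M^0_\lambda$ via $d^k$. In particular, if $\Omega$ is finite then $M^0_\lambda=0$ for terminal $\lambda$. For non-terminal $\lambda$ we have $d^{\ell(\lambda)}M^0_\lambda\subset M^0_{\pi\lambda}$. Thus $M^\flat=\F[d]M^0$, and this space is stable under $d$ and all $f_k$.

\smallskip\noindent\textbf{Step 3: the complement of $M^\flat$.}
From $dw=1-\varepsilon$ we get
\[
1=\sum_{k<n}d^k\varepsilon w^k+d^nw^n .
\]
If $\Omega$ is free, then $w$ is locally nilpotent, since it raises weights. Hence $M=M^\flat$.

Now let $\Omega$ be finite. On $\overline M:=M/M^\flat$ the operator $f_0$ is invertible. Since $\im f_0\subset\im d$, the map $d$ is surjective on $\overline M$, and hence bijective. By \eqref{Ef}, all $f_k$ are invertible on $\overline M$. Choose $n$ at least as large as all finite $\ell(\lambda)$, $\lambda\in\Omega$, and put $\Phi:=f_0f_1\cdots f_n$. Then $\Phi$ is nilpotent on $M^\flat$ and invertible on $\overline M$. So its Fitting decomposition has the form $M=M^\flat\oplus M^\sharp$, and all $f_k$ are invertible on $M^\sharp$.

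Both summands are submodules. Indeed, $\Phi d=df_1\cdots f_{n+1}$ shows that $dM^\sharp\subset M^\sharp$. Thus $dM^\sharp=M^\sharp$, and $uM^\sharp=f_1M^\sharp=M^\sharp$. For $k\ge1$ we have $ud^kM^0=f_1d^{k-1}M^0\subset M^\flat$. Finally, $f_1u=uf_0$ shows that $uM^0$ lies in the generalized kernel of $f_1$, which is contained in $M^\flat$. The decomposition is functorial, and $M=M^\sharp$ exactly when $du$ is invertible.

\smallskip\noindent\textbf{Step 4: from modules to representations.}
Assume $M=M^\flat$. Put $V_\lambda:=M^0_\lambda$ and $D_\lambda:=d^{\ell(\lambda)}|_{V_\lambda}$. The generalized kernel of $f_1$ in weight $\lambda+1$ is $\bigoplus_{\pi\mu=\lambda}d^{\ell(\mu)-1}V_\mu$. So there are unique maps $U_\mu:V_\lambda\to V_\mu$ with
\[
uv=\sum_{\pi\mu=\lambda}d^{\ell(\mu)-1}U_\mu v\qquad(v\in V_\lambda).
\]
Applying $d$ shows that $N_\lambda=f_0|_{V_\lambda}$, which is nilpotent. The identity $ud^kv=d^{k-1}f_kv$ gives \eqref{EB} when $k=\ell(\lambda)$. When $0<k<\ell(\lambda)$, it gives the formula for $u$ in Step 1. Hence $V\in\calr(\Omega)$, and $v^{(k)}\mapsto d^kv$ is a natural isomorphism $G(V)\to M$. By Step 1, this construction applied to $G(V)$ returns $V$.
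\end{proof}

\section{Blocks with free weights}\label{S4}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\Omega$ be free. Its components are trees, because at most one edge leaves each vertex and $\pi\lambda<\lambda$. The equivalence $G$ preserves lattices of subobjects, and hence finite generation. So $\calo(\Omega)=\bigoplus_X\calo(X)$, where $\calo(X)$ corresponds to the finitely generated objects of $\calr(X)$.

The weights of $G(V)$ are $\le\nu$ exactly when $V$ is supported on $X_{\le\nu}$. Each vertex of $X_{\le\nu}$ has finitely many children there. The spaces $e_\mu B(X_{\le\nu})e_\lambda$ are finite-dimensional, since a basis path from $\lambda$ to $\mu$ is determined by its highest vertex. Together with Lemma \ref{LN}, this identifies the truncation $\calo(X)_{\le\nu}$ with all finitely generated $B(X_{\le\nu})$-modules. These are noetherian, so Yoneda Ext in the truncation is $\Ext$ over $B(X_{\le\nu})$.

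Let $V$ be simple, and take $v\ne0$ at its highest vertex $\lambda$. Then $V$ is spanned by the images of $v$ under pure $D$-paths. The paths of positive length give a proper submodule, which must vanish. So $V=S_\lambda$, and we put $L(\lambda):=G(S_\lambda)$. Now (1) follows from Proposition \ref{Pres}.

By \eqref{Eres}, the groups $\Ext^n(S_\lambda,S_\mu)$ over $B(X_{\le\nu})$ are as stated in (3) whenever $\nu\ge\lambda,\mu$. For $\nu'\ge\nu$, the algebra $B(X_{\le\nu})$ is the quotient of $B(X_{\le\nu'})$ by the vertices above $\nu$. Tensoring with this quotient carries the resolution \eqref{Eres} for $X_{\le\nu'}$ to the one for $X_{\le\nu}$. So the transition maps on these Ext-groups are isomorphisms. Passing to the union gives (3), and shows that $\calo(X)$ is a block. If $B(X)$ is defined, the same comparison of resolutions applies with $B(X)$ in place of $B(X_{\le\nu'})$. This proves (2).
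\end{proof}

\section{Blocks with periodic weights}\label{S5}

In this section $\Omega$ is an orbit with $p<\infty$ elements. Each component of $\Gamma$ in $\Omega$ is either a tree with one terminal vertex, or has one cycle and no terminal vertex.

\subsection{Modules on which $d$ is invertible}

\begin{prop}\label{Pinv}
Let $\calc\subset\calo(\Omega)$ consist of the modules on which $d$ is bijective, and put $q:=\prod_{\mu\in\Omega}\mu(z_1)$. If $q\ne0$, every block of $\calc$ has the form $\nil E[y;\tau][s]$. If $q=0$, every block has the form $\nil K[s]$ for a field $K$. The same holds for $\calo^\sharp(\Omega)$. All these blocks are Koszul.
\end{prop}

\begin{proof}
By Theorem \ref{Tred}, $\calo^\sharp(\Omega)$ is a direct summand of $\calc$. In view of Lemma \ref{Lnil}, it suffices to describe $\calc$.

Fix $\lambda\in\Omega$. Put $a:=t_p(\lambda)$ and $\rho(y):=a+qy$. For $M\in\calc$, identify $M_{\lambda-k}$ with $M_\lambda$ via $d^k$, for $0\le k<p$. Giving $u$ amounts to giving $f_0=du$, and \eqref{Erel} is equivalent to $f_0d=d(a_\mu+b_\mu f_0)$ on each $M_\mu$. These $p$ equations determine $f_0$ from its restriction to $M_\lambda$ and leave one relation. So, with $x=d^p$ and $y=f_0$ on $M_\lambda$, the category $\calc$ is equivalent to the finite-dimensional modules over
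\[
\Lambda:=\F\langle x^{\pm1},y\rangle/(yx=x\rho(y)).
\]
If $q=0$, then $\Lambda=\F[x^{\pm1}]$. Its completions at maximal ideals have the form $K[[s]]$ by Cohen's structure theorem, as required.

Let $q\ne0$. If $q=1$, $a\ne0$ and $\ch\F=0$, taking traces shows that $\calc=0$. If $q\ne1$, translate $y$ so that $a=0$. Then every module splits canonically into a part where $y$ is nilpotent and a part where $y$ is invertible. Taking determinants shows that the second part vanishes unless $q$ is a root of unity. Two cases remain.

\smallskip\noindent\emph{Case 1: $\rho$ has finite order $r$, and either $q=1$ or $y$ is invertible.}
Put $R=\F[y]$ if $q=1$, and $R=\F[y^{\pm1}]$ otherwise. The group $\langle\rho\rangle$ acts freely on the geometric points of $R$, so $R$ is Galois over $R^\rho$. The algebra $\bigoplus_jRx^j$ is therefore a cyclic crossed product over $Z:=R^\rho[x^{\pm r}]$, and so is Azumaya over $Z$ \cite[Appendix]{AG}. Here $R^\rho$ is $\F[y]$, $\F[y^r-a^{r-1}y]$ or $\F[y^{\pm r}]$. Thus the completion of $Z$ at a maximal ideal is isomorphic to $K[[s_1,s_2]]$, with $K$ the residue field.

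The Brauer group of a complete local ring maps isomorphically onto that of its residue field \cite[Section 6]{AG}. So the completed algebra is Morita equivalent to $E[[s_1,s_2]]$ for a division ring $E$. Finite-dimensional modules decompose over the maximal ideals of $Z$, and each summand of the category is $\nil E[s_1,s_2]$. This has the required form, with $\tau=1$.

\smallskip\noindent\emph{Case 2: $yx=qxy$, and $y$ is nilpotent.}
Put $S=\F[x^{\pm1}]$ and $\tau(x)=qx$. For a maximal ideal $\mathfrak p\subset S$, the operator $y$ maps the $\mathfrak p$-primary part of a module semilinearly to the $\tau\mathfrak p$-primary part. So the category splits according to the $\tau$-orbits $J$ of maximal ideals. It suffices to find identifications $\widehat S_{\mathfrak p}=K_{\mathfrak p}[[s]]$, for $\mathfrak p\in J$, such that $\tau(K_{\mathfrak p})=K_{\tau\mathfrak p}$ and $\tau(s)=s$. The summand for $J$ is then $\nil E[y;\tau][s]$, with $E=\bigoplus_{\mathfrak p\in J}K_{\mathfrak p}$.

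If $J$ is infinite, choose one identification and transport it by $\tau$. If $J$ is finite, comparing the constant and leading coefficients of a generator of $\mathfrak p$ shows that $q$ is a root of unity. Its order $r$ is invertible in $\F$, so $S$ is \'etale over $S^\tau=\F[x^{\pm r}]$. Write the completion of $S^\tau$ at $\mathfrak p\cap S^\tau$ as $K[[s]]$. Each $\widehat S_{\mathfrak p}$ is unramified over it. By Hensel's lemma $\widehat S_{\mathfrak p}=K_{\mathfrak p}[[s]]$, where $K_{\mathfrak p}$ is the separable closure of $K$ in $\widehat S_{\mathfrak p}$. These identifications are respected by $\tau$.
\end{proof}

\subsection{Trees}
Let $X\subset\Omega$ be a component with a terminal vertex $\omega$. By Lemma \ref{LN}, $\calr(X)$ consists of the finite-dimensional modules over $B(X)/(e_\omega)$. For a child $c$ of $\omega$, let $X_c$ be the component of $X\setminus\{\omega\}$ containing $c$. Then
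\[
B(X)/(e_\omega)=\prod_cB_c,\qquad B_c:=B(X_c)/(\beta(c)N_c).
\]
Each $B_c$ is connected and finite-dimensional. Call a non-terminal vertex $\mu$ \emph{active} if $\beta(\mu)\ne0$ and $\mu$ has a child. For inactive $\mu$, the relations \eqref{EB} read $U_\kappa D_\mu=0$ for all $\kappa$.

\begin{prop}\label{Ptree}
If $c$ is active and has an active child, then the Yoneda algebra of $B_c$ is not generated in degree one. Otherwise $B_c$ is Koszul.
\end{prop}

\begin{proof}
If $c$ is inactive, then $B_c=B(X_c)$ is Koszul. Suppose that $c$ is active and all its children are inactive. The extra relation $N_c=0$ has leading word $D_\mu U_\mu$ for some child $\mu$ of $c$. The only overlaps are $U_\kappa D_\mu U_\mu$ and $D_\mu U_\mu D_\kappa$, with $\kappa$ a child of $c$. Each reduces to zero in both ways. So the relations form a quadratic Gr\"obner basis, and $B_c$ is Koszul.

In the remaining case, take a maximal sequence $c=c_1,\dots,c_k$ of active vertices with $\pi c_{j+1}=c_j$ and $k\ge2$. Abbreviate the subscript $c_j$ to $j$. By Lemma \ref{Lchild}, the only arrow starting at $c_1$ is $U_2$. The only relation starting there is $D_2U_2=0$. So the minimal graded resolution of $S_1$ begins
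\[
P_1\xrightarrow{\ \cdot D_2\ }P_2\xrightarrow{\ \cdot U_2\ }P_1\to S_1\to0,
\]
with generators in degrees $2,1,0$.

Let $K$ be the kernel of the left-hand map. We have $D_2\ne0$. Also $U_2D_2\neq0$, since the only relation from $c_2$ to itself is $U_2D_2=\beta(c_2)N_2$, and $c_2$ is active. So $K$ has no nonzero element of path length $\le1$.

On the other hand, let $\mu$ be a child of $c_k$, and put $\gamma:=U_\mu U_k\cdots U_2$. Then $\gamma\ne0$, as every term of every relation contains a $D$. By \eqref{EB} and \eqref{EN}, $\gamma D_2$ is a multiple of $U_\mu N_kU_k\cdots U_3$, where $U_k\cdots U_3$ is omitted if $k=2$. This is zero, because all children of $c_k$ are inactive. Hence $K\ne0$, and the next term of the resolution has a generator of degree $\ge4$. The corresponding class in $\Ext^3$ is not a sum of products of degree one classes, since those have internal degree $3$.
\end{proof}

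\subsection{Cycles}
Now let $X\subset\Omega$ be a component containing a cycle $C$ with $m$ vertices. Put
\[
B:=B(X),\qquad \bd:=\sum_{\mu\in C}D_\mu,\qquad \bu:=\sum_{\mu\in C}U_\mu .
\]

\begin{prop}\label{Pcyc}
If $\beta$ has no zero on $C$, then $\calr(X)$ is the direct sum of one block $\nil\widetilde\Pi_m(q)$ and of blocks $\nil E[y;\tau][s]$. All of these are Koszul.
\end{prop}

\begin{proof}
By Lemma \ref{Lchild}, $X=C$. Rescaling the $U_\mu$ identifies $B$ with $\widetilde\Pi_m(q)$ for some $q\ne0$. We have $\bd B=B\bd$ and $\bu B=B\bu$, so the Fitting components for $\bd$ and $\bu$ are submodules. Since $\bd\bu=\sum N_\lambda$ is required to be nilpotent, $\calr(X)$ splits into three summands. On the first, $\bd$ and $\bu$ are both nilpotent. On each of the others, one of them is bijective and the other is nilpotent.

The first summand is $\nil B$, by the basis in Proposition \ref{Pres}, and so is Koszul. For the others, observe that $B$ is itself a triangular GWA, with $H=\F^m$, $\theta$ a cyclic shift, $z_0=0$ and $(d,u)=(\bd,\bu)$. It is also one with $(d,u)=(\bu,\bd)$. So both remaining summands are direct summands of categories described in Proposition \ref{Pinv}.
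\end{proof}

If $\beta$ has a zero on $C$, then $\calr(X)$ consists of all finite-dimensional $B$-modules, by Lemma \ref{LN}.

\begin{prop}\label{Pmixed}
Suppose $\beta(\lambda)=0\ne\beta(\pi\lambda)$ for some $\lambda\in C$. Then the Yoneda algebra of $\calr(X)$ is not generated in degree one.
\end{prop}

\begin{proof}
Put $\nu=\pi\lambda$. By \eqref{EB} and \eqref{EN}, moving $U_\mu$ past a full turn of the cycle produces the factor $\prod_{\kappa\in C}\beta(\kappa)=0$. Thus
\begin{equation}\label{Ekill}
U_\mu\bd^m=0\qquad\text{for all }\mu\in X.
\end{equation}
Let $\Delta:=P_\nu/\bigoplus_{\pi\mu=\nu}BU_\mu$, with generator $v$. It has the basis $\bd^kv$, $k\ge0$, and by the same identities every $U_\mu$ kills it. Let $Y$ be the simple module that is $\F$ at each vertex of $C$ and zero elsewhere, with $D_\mu=1$ for $\mu\in C$ and all $U_\mu=0$.

Since $\beta(\lambda)=0$, the resolution \eqref{Eres} shows that the first syzygy of $S_\lambda$ is the direct sum of $\Delta$ and a projective module. Hence
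\[
\Ext^2_B(S_\lambda,Y)=\Ext^1_B(\Delta,Y)=\bigoplus_{\pi\mu=\nu}Y_\mu=\F .
\]
Under this identification, the products of a class in $\Ext^1(S_\lambda,Z)$ with a class $\eta\in\Ext^1(Z,Y)$ are exactly the pullbacks $f^*\eta$ along maps $f:\Delta\to Z$.

We first show that the nonzero classes come from $\calr(X)$. In any extension of $\Delta$ by $Y$, lift $v$ to a vector $\tilde v$ at the vertex $\nu$. By \eqref{Ekill}, the vectors $\bd^k\tilde v$ with $k\ge m$ span a submodule, which maps isomorphically onto $\bd^m\Delta$. So the extension is pulled back from the finite-dimensional module $\Delta/\bd^m\Delta$. Thus $\Ext^2_{\calr(X)}(S_\lambda,Y)\to\Ext^2_B(S_\lambda,Y)$ is nonzero.

It remains to show that $f^*\eta=0$ whenever $Z\in\calr(X)$ is simple. We may assume $f\ne0$. Then $Z$ is a quotient of $\Delta$, so either $\bd$ is bijective on $Z$, or $Z=S_\nu$. In the first case $\bd$ is bijective on the extension $\eta$. By \eqref{Ekill} all $U_\mu$ kill that extension, so $f$ lifts to it and $f^*\eta=0$. In the second case, \eqref{Eres} computes $\Ext^1(S_\nu,Y)$ as the middle cohomology of
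\[
Y_\nu\xrightarrow{\ (1,\,0)\ }Y_{\pi\nu}\oplus Y_\lambda\xrightarrow{\ (0,\,-\beta(\nu))\ }Y_\nu .
\]
This vanishes because $\beta(\nu)\ne0$.
\end{proof}

\begin{prop}\label{Pzero}
If $\beta$ vanishes identically on $C$ and $\F$ is perfect, then $\calr(X)$ is a locally Koszul block.
\end{prop}

\begin{proof}
By Lemma \ref{Lchild}, $\beta(\mu)=0$ whenever $\pi\mu\in C$. So the relations passing through $C$ are
\begin{equation}\label{Emono}
U_\kappa D_\mu=0\qquad(\pi\kappa=\pi\mu\in C).
\end{equation}
In particular $\bu\bd=0$. For $V\in\calr(X)$ and a large multiple $n$ of $m$, put
\[
V^-:=\im\bd^n,\qquad V^0:=\ker\bd^n\cap\ker\bu^n,\qquad V^+:=\im\bu^n .
\]
The space $\ker\bu^n$ contains $\im\bd$, and its Fitting decomposition for $\bd$ is $V^-\oplus V^0$. So $V=V^-\oplus V^0\oplus V^+$. This decomposition of vector spaces is functorial and compatible with the vertices, and $V^\pm$ are supported on $C$. By \eqref{Emono}, the only possible nonzero components of the arrows are:
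\[
\begin{array}{l|l|l}
 &D_\mu&U_\mu\\\hline
\mu\in C&-\to-,\ \ 0\to0,\ \ +\to0,\ \ +\to-&+\to+,\ \ 0\to0,\ \ 0\to-\\
\mu\notin C,\ \pi\mu\in C&0\to0,\ \ 0\to-&0\to0,\ \ +\to0\\
\pi\mu\notin C&0\to0&0\to0
\end{array}
\]
The components $-\to-$ and $+\to+$ are bijective, and the components $0\to0$ of $\bd$ and $\bu$ are nilpotent. Conversely, any direct sum decomposition with these properties is the one defined above.

By the table, a composite $U_\kappa D_\mu$ passes only through $V^0$. So \eqref{Emono} says that each component of $D_\mu$ ending in $V^0$, followed by each component of $U_\kappa$ starting there, is zero. The other relations \eqref{EB} involve only components $0\to0$ and are unchanged.

Using the bijective components, identify all $V^-_\mu$, $\mu\in C$, with a single $\F[x^{\pm1}]$-module, where $x=\bd^m$. Do the same for $V^+$, with $x=\bu^m$. For a finite set $\Sigma$ of maximal ideals of $\F[x^{\pm1}]$, let $\calr_\Sigma$ be the Serre subcategory where both modules are supported on $\Sigma$. Then $\calr(X)$ is the directed union of the $\calr_\Sigma$. Since $\F$ is perfect, the completion of $\F[x^{\pm1}]$ along $\Sigma$ is isomorphic, as an $\F$-algebra, to $E_\Sigma[[s]]$. Here $E_\Sigma$ is the product of the residue fields.

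Let $B_\Sigma$ be the graded $\F$-algebra with vertices $X\sqcup\{+,-\}$ generated by a copy of $E_\Sigma[s]$ at each of $\pm$, and by one arrow for each remaining component in the table, subject to the relations just described. We claim that $\calr_\Sigma\simeq\nil B_\Sigma$. Indeed, no arrow leaves $-$ or enters $+$. So a module is nilpotent exactly when $s$ is nilpotent at $\pm$ and the $B$-module formed by the components $0\to0$ is nilpotent. By Proposition \ref{Pres}, the latter holds exactly when $\bd$ and $\bu$ are nilpotent on it, because a pure $D$-path or $U$-path has a bounded number of steps off $C$. This proves the claim.

After extending scalars to $\overline\F$, each of $\pm$ splits into finitely many vertices with one loop each. So $B_\Sigma\otimes\overline\F$ is given by a finite connected quiver with quadratic relations. Each leading word is a component of some $D$ followed by a component of some $U$, so there are no overlaps. Hence $B_\Sigma\otimes\overline\F$ is Koszul. The degree zero part of $B_\Sigma$ is separable, so minimal graded resolutions remain minimal after extending scalars. Thus $B_\Sigma$ is Koszul, and Lemma \ref{Lnil} applies.
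\end{proof}

\section{The Koszulity criteria}\label{S6}

\begin{proof}[Proof of Theorem \ref{TA}]
Since $z_1$ is a unit, $\beta$ never vanishes. By Lemma \ref{Lchild}, each vertex of $\Gamma$ has at most one child. A free component $X$ is therefore an interval $I$, with $\pi i=i-1$. Replacing $U_i$ by $c_iU_i$, where $c_{i+1}=\beta(i)c_i\neq0$, gives $B(X)\cong\mathscr A_I$. So Theorem \ref{TB}(2) yields (1) and the Koszulity of these blocks.

On a finite orbit $\Omega$ we apply Theorem \ref{Tred}. The blocks of $\calo^\sharp(\Omega)$ are of type (4), by Proposition \ref{Pinv}. Each component is a cycle or a path. A cycle gives one block of type (2) and further blocks of type (4), by Proposition \ref{Pcyc}. All these blocks are Koszul. For a path $n\to\cdots\to1\to0$ with $n\ge1$, the same rescaling gives $B(X)/(e_0)\cong\Pi_n$. The vertices $1$ and $2$ are both active exactly when $n\ge3$, so Proposition \ref{Ptree} settles type (3).

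Finally, the integers $k\ge1$ with $t_k(\lambda)=0$ are $\ell(\lambda)$, $\ell(\lambda)+\ell(\pi\lambda)$, and so on. There are infinitely many of them if $\lambda$ lies on a cycle. If $\lambda$ lies on a path, their number is the distance from $\lambda$ to the terminal vertex. This gives \eqref{Ecrit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
An exceptional block requires four weights in one finite orbit, which proves (1). If $\lambda$ has period $p$ and $q=\beta_p(\lambda)$, then
\[
t_{kp}(\lambda)=(1+q+\dots+q^{k-1})\,t_p(\lambda).
\]
In case (2), and in case (3) with $\ch\F>0$, the first factor vanishes for infinitely many $k$. If $z_1=1$ and $z_0\in\im(1-\theta)$, then $t_p(\lambda)=\sum_{\mu\in\lambda+\Z}\mu(z_0)=0$. In each case \eqref{Ecrit} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
The implication (1)$\Rightarrow$(2) is Lemma \ref{Lnil}(2). Condition (a) says that $c=\pi^2\lambda$ is an active child of a terminal vertex and has the active child $\pi\lambda$. So (2)$\Rightarrow$(3) follows from Theorem \ref{Tred} and Propositions \ref{Ptree} and \ref{Pmixed}.

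Now assume (3). Free orbits are covered by Theorem \ref{TB}. On a finite orbit, the summand $\calo^\sharp(\Omega)$ is covered by Proposition \ref{Pinv}, and the trees by Proposition \ref{Ptree}. Since (b) never holds, on each cycle $\beta$ vanishes either nowhere or everywhere. So Proposition \ref{Pcyc} or \ref{Pzero} applies, and (1) follows.
\end{proof}

\begin{remark}\label{Rex}
The following examples show that the cases above occur.
\begin{enumerate}
\item Let $H=\mathbb C[g^{\pm1}]$ and $\theta(g)=\zeta g$, where $\zeta$ has order $n+1\ge2$. Take
\[
ud-du=1+g+\dots+g^n .
\]
On the orbit $\{g\mapsto\zeta^j\}$, the right side vanishes except at $g\mapsto1$, where it equals $n+1$. That weight is terminal, and all others have $\ell=1$. So the orbit is a path, and it contributes the block of $\Pi_n$-modules. In particular, $\zeta=\sqrt{-1}$ gives a triangular GWA with a non-Koszul block.

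\item Let $H$ be the algebra of all functions $\Z\to\F$, with $\theta(h)(i)=h(i-1)$ and $z_1=1$. Given an interval $I$, let $z_0$ be the indicator function of $\{\min I,\ \max I+1\}$, omitting endpoints that do not exist. Then the evaluations at points of $I$ form a component of $\Gamma$. So every $\mathscr A_I$ occurs over every field.

\item Let $\ch\F=0$, $H=\F[h]$, $\theta(h)=h-1$, $z_0=h$ and $z_1=0$. Identify $\lambda$ with $\lambda(h)$. Then $t_k(\lambda)=\lambda-k+1$ for $k\ge1$, so $-1$ has the children $0,1,2,\dots$. Thus the trees in Theorem \ref{TB} can branch infinitely.

\item Condition (b) of Theorem \ref{TC} holds for $H=\F^2$, with $\theta$ the swap, $z_0=0$ and $z_1=(1,0)$.
\end{enumerate}
\end{remark}

\end{document}
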